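\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic Automaticity and Cobham's Theorem]{Asymptotic Automaticity and\\ the Error Threshold for Cobham's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence over a finite alphabet is \emph{asymptotically $k$-automatic} if its $k$-kernel is finite up to changes on sets of density $0$. Konieczny showed that the bases in which a given sequence has this property are those whose prime exponent vectors lie in some rational vector space, and he conjectured that every such space occurs. We prove this conjecture. We also determine how small the exceptional sets must be for Cobham's theorem to survive. Let $\Lambda(x)=\log x\,\log\log x\cdots$ be the product of all the iterated logarithms of $x$ that exceed $1$. If the exceptional sets have $o(x/\Lambda(x))$ elements below $x$, then two multiplicatively independent bases force periodicity off a set of density $0$. If $O(x/\Lambda(x))$ elements are allowed, then this fails, and every vector space still occurs.
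\end{abstract}

\maketitle

\section{Introduction}

One can weaken the notion of an automatic sequence by permitting errors on sets of asymptotic density $0$, and we begin by recalling the definitions involved. A \emph{sequence} is a function from $\N=\{0,1,\dots\}$ to a finite set, and subsets of $\N$ are identified with their characteristic functions. For $E\subseteq\N$ and real $x\geq 1$, put
\[
\rho_x(E)=\frac{|E\cap[0,x)|}{x}\qquad\mbox{and}\qquad \overline{\rho}(E)=\limsup_{x\to\infty}\rho_x(E).
\]
The set $E$ is \emph{null} if $\overline\rho(E)=0$, and a statement holds for \emph{almost all} $n$ if it fails only on a null set. We write $f\simeq g$ if $f(n)=g(n)$ for almost all $n$. A sequence $f$ is \emph{asymptotically periodic} if $f\simeq g$ for some periodic $g$.

For an integer $k\geq2$, the \emph{$k$-kernel} of $f$ consists of the sequences $n\mapsto f(k^an+r)$ with $a\geq0$ and $0\leq r<k^a$, and $f$ is \emph{$k$-automatic} if its $k$-kernel is finite. Bases $k$ and $l$ are \emph{independent} if $\log k/\log l$ is irrational. Cobham's theorem \cite{C} says that a sequence that is automatic in two independent bases is eventually periodic. Byszewski and Konieczny \cite{BK} proved a density version: if $f\simeq f'$, where $f$ and $f'$ are automatic in independent bases, then $f$ is asymptotically periodic. Konieczny then allowed errors in the kernel itself.

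\begin{definition}[{\cite[Section 1.2]{K1}}]
A sequence is \emph{asymptotically $k$-automatic} if its $k$-kernel meets only finitely many $\simeq$-classes.
\end{definition}

\begin{theorem}[{Konieczny \cite[Theorem A]{K1}}]\label{shift}
If $f$ is asymptotically automatic in two independent bases, then there is an $m\geq1$ such that $f(n+m)=f(n)$ for almost all $n$.
\end{theorem}

This conclusion is weaker than asymptotic periodicity, and \cite{K1} contains an example that is asymptotically $2$- and $3$-automatic without being asymptotically periodic. Two questions are left open in \cite[Section 1.4]{K1}. Can a sequence be asymptotically automatic in bases $2$ and $3$ but not in base $5$? Can it be asymptotically automatic in all three of these bases without being asymptotically periodic?

The general problem is to describe the possible sets
\[
\cB(f)=\{k\geq2 : f\mbox{ is asymptotically $k$-automatic}\}.
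\]
Let $W=\bigoplus_p\Q$, with one summand for each prime, and let $\nu(k)\in W$ be the vector of exponents in the prime factorization of $k$. For a subspace $V$ of $W$, put $\cB_V=\{k\geq2:\nu(k)\in V\}$. It is shown in \cite[Section 3]{K2} that $\cB(f)$ always has the form $\cB_V$, and the converse is conjectured there.

\begin{conjecture}[{Konieczny \cite[Section 3]{K2}}]\label{conj}
For every subspace $V$ of $W$ there is a set $A\subseteq\N$ with $\cB(A)=\cB_V$.
\end{conjecture}

We prove this conjecture in Theorem \ref{bases}, which also answers both questions affirmatively. The candidates proposed in \cite{K1,K2} are constant between consecutive products of given primes, and their analysis leads to unsolved Diophantine problems. We use different sets and make no claim about those candidates.

Thus Cobham's theorem holds when no errors are allowed and fails badly when all null sets of errors are allowed. In Theorems \ref{thin} and \ref{dichotomy} we find where the change takes place. The next two definitions make this problem precise. An \emph{ideal} is a nonempty family of subsets of $\N$ closed under subsets and finite unions.

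\begin{definition}
Let $\cI$ be an ideal. A sequence is \emph{$k$-automatic modulo $\cI$} if its $k$-kernel is finite once we identify sequences that agree outside a set in $\cI$.
\end{definition}

\begin{definition}
An \emph{error rate} is a nonincreasing function $\eps\colon[1,\infty)\to(0,1]$ such that $\eps(x)\to0$ and $\sqrt{x}\,\eps(x)$ is eventually nondecreasing. Its ideal is
\[
\cI_\eps=\{E\subseteq\N:\rho_x(E)=O(\eps(x))\}.
\]
\end{definition}

Note that $x^{-1/2}=O(\eps(x))$ for every error rate. It will be convenient to estimate densities one dyadic block at a time, so let $d_x(E)=|E\cap[x,2x)|/x$. The first part of the following lemma is standard; compare \cite[Section 5]{HJMS} and \cite[Section 2]{K1}.

\begin{lemma}\label{dyadic}
If $d_x(E)\to0$, then $E$ is null. If $\eps$ is an error rate and $d_x(E)=O(\eps(x))$, then $E\in\cI_\eps$.
\end{lemma}

\begin{proof}
For $1\leq y\leq x$, repeated halving of $[0,x)$ gives
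\[
\rho_x(E)\leq\frac{2y+1}{x}+\sum_{i\geq1,\ x/2^i\geq y}2^{-i}d_{x/2^i}(E).
\]
For the first statement, let $x\to\infty$ and then $y\to\infty$. For the second, fix a large $y$ and note that $\eps(x/2^i)\leq2^{i/2}\eps(x)$ for every $i$ in the sum.
\end{proof}

We use without comment that if $E$ is null then so is $\{n:mn+s\in E\}$, for all integers $m\geq1$ and $s\geq0$. We write $\{\theta\}$ for the fractional part of a real $\theta$ and $\|\theta\|$ for its distance to the nearest integer. The primes are $p_1<p_2<\cdots$.

\section{Sets of bases}

The function $t\log n$ hardly changes when a large $n$ is replaced by $n+1$, while replacing $n$ by $kn$ adds the constant $t\log k$. By Kronecker's theorem, these constants can be approximately prescribed modulo $1$ for finitely many primes $k$. Our sets are obtained by joining infinitely many such approximations, each used on its own interval. The device of using different values of $t$ on successive ranges appears in the counterexample of Matom\"aki, Radziwi{\l}{\l}, and Tao \cite[Appendix B]{MRT} to the original form of Elliott's conjecture. In our setting an abrupt change of $t$ could create errors of positive upper density, so each approximation is introduced and removed gradually.

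\begin{definition}
Let $\eps$ be an error rate and let $c>0$. A \emph{window system} for $(\eps,c)$ is a list of triples of reals $(N_j,M_j,t_j)$, for $j\geq1$, such that
\[
2\leq N_j<M_j,\qquad M_j^2\leq N_{j+1},\qquad \int_{N_j}^{M_j}\eps(y)\,\frac{dy}{y}=c,\qquad 1\leq t_j\leq\sqrt{N_j}.
\]
For $x$ in the \emph{window} $[N_j,M_j]$, let
\[
\sigma(x)=\frac1c\int_{N_j}^x\eps(y)\,\frac{dy}{y}\qquad\mbox{and}\qquad\lambda(x)=\min\{\tfrac12,\ 2\sigma(x),\ 2-2\sigma(x)\}.
\]
Let $\lambda(x)=0$ outside the windows. The \emph{set defined by the system} is
\[
A=\bigcup_j\bigl\{n\in\N\cap[N_j,M_j]:\{t_j\log n\}<\lambda(n)\bigr\}.
\]
\end{definition}

Since $\lambda$ vanishes at the ends of each window and $\eps$ is nonincreasing,
\begin{equation}\label{lip}
|\lambda(x)-\lambda(y)|\leq\frac2c\,\eps(x)\log\frac yx\qquad(1\leq x\leq y).
\end{equation}
We have $\lambda=\frac12$ on the subinterval $[P_j,Q_j]$ of the $j$th window where $\frac14\leq\sigma\leq\frac34$. Here $c/2\leq\eps(N_j)\log(Q_j/P_j)$, so $Q_j/P_j\to\infty$.

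We need one elementary count.

\begin{lemma}\label{count}
Let $t,x\geq1$, $\delta\geq0$, and $\theta\in\R$. At most $12\delta x+3t$ integers $n\in[x,2x)$ satisfy $\|t\log n-\theta\|\leq\delta$.
\end{lemma}

\begin{proof}
We may assume that $\delta<\frac12$. The map $y\mapsto t\log y$ sends $[x,2x)$ to an interval of length less than $t$, which meets at most $t+2\leq3t$ of the intervals $[\theta+i-\delta,\theta+i+\delta]$ with $i$ an integer. The derivative of the map is at least $t/(2x)$, so the preimage of each of these intervals contains at most $4\delta x/t+1$ integers.
\end{proof}

In the next three lemmas, $A$ is the set defined by a window system for $(\eps,c)$.

\begin{lemma}\label{errors}
Let $k\geq1$ and $r\geq0$ be integers, and let $D=\{n:A(kn+r)\neq A(n)\}$.
\begin{itemize}
\item[(i)] If $\|t_j\log k\|\to0$, then $D$ is null.
\item[(ii)] If $\|t_j\log k\|=O(\eps(M_j))$, then $D\in\cI_\eps$.
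\end{itemize}
In particular, $A(n+1)=A(n)$ for almost all $n$.
\end{lemma}

\begin{proof}
Let $x>\max\{r,3k\}$. If $n\in[x,2x)$, then $n$ and $kn+r$ both lie in $[x,3kx]$. If this interval meets no window, then $d_x(D)=0$. Otherwise it meets exactly one, say the $j$th, because $N_{j+1}\geq M_j^2$ for all $j$. Then $x\leq M_j$ and $t_j\leq\sqrt{3kx}$, so $t_j/x=O(\eps(x))$. Also, an integer $m\in[x,3kx]$ is in $A$ if and only if $\{t_j\log m\}<\lambda(m)$.

For $n\in[x,2x)$, the distance modulo $1$ between $t_j\log(kn+r)$ and $t_j\log n$ is at most $\|t_j\log k\|+rt_j/x$. By \eqref{lip}, both $\lambda(n)$ and $\lambda(kn+r)$ are within $(2/c)\eps(x)\log(3k)$ of $\lambda(x)$. Let $\delta$ be the sum of these two bounds. If $t_j\log n$ is at distance more than $\delta$ modulo $1$ from both $0$ and $\lambda(x)$, then each of the statements $n\in A$ and $kn+r\in A$ is equivalent to $\{t_j\log n\}<\lambda(x)$, and so $n\notin D$. Lemma \ref{count} now gives
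\[
d_x(D)\leq24\delta+6t_j/x=O\bigl(\|t_j\log k\|+\eps(x)\bigr),
\]
with a constant independent of $x$ and $j$. Since $x\leq M_j$, we have $\eps(M_j)\leq\eps(x)$, and $j$ tends to infinity with $x$. Both parts follow from Lemma \ref{dyadic}.
\end{proof}

\begin{lemma}\label{nonper}
The set $A$ is not asymptotically periodic.
\end{lemma}

\begin{proof}
A periodic sequence $g$ with $g(n+1)=g(n)$ for almost all $n$ is constant. So by Lemma \ref{errors} it suffices to show that neither $A$ nor its complement is null.

Let $Y_j$ be the largest number of the form $e^{i/t_j}$, with $i$ an integer, that is at most $Q_j$. Then $Y_j\geq Q_j/e$. Apart from an initial segment of length at most $eP_j=o(Y_j)$, the interval $[0,Y_j)$ is a union of intervals $[e^{i/t_j},e^{(i+1)/t_j})$ contained in $[P_j,Q_j]$. Each of these has length at least $P_j/t_j\geq\sqrt{N_j}$. On each of them, $A$ consists of the integers in an initial part of relative length $1/(1+e^{1/(2t_j)})\in[\frac13,\frac12]$. Hence $\frac13-o(1)\leq\rho_{Y_j}(A)\leq\frac12+o(1)$.
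\end{proof}

The next lemma provides the means of diagonalizing against a base.

\begin{lemma}\label{far}
Let $k\geq2$, and suppose that $\liminf_j\|t_j\log k^a-\frac12\|=0$ for every integer $a\geq1$. Then $\overline\rho(A\triangle C)\geq\frac12$ for every asymptotically $k$-automatic set $C$.
\end{lemma}

\begin{proof}
Let $\alpha(n)=(-1)^{A(n)}$ and $\beta(n)=(-1)^{C(n)}$. For integers $X\geq1$, put
\[
\Gamma(X)=\frac1X\sum_{n<X}\alpha(n)\beta(n)=1-2\rho_X(A\triangle C).
\]
We must show that $\liminf_X\Gamma(X)\leq0$. Let $\beta_1,\dots,\beta_d$ be members of the $k$-kernel of $\beta$ representing its distinct $\simeq$-classes. Let $\pi_i(s)$ be the proportion of $r<k^i$ for which $n\mapsto\beta(k^in+r)$ is in the class of $\beta_s$. By Lemma \ref{errors}, $\alpha(k^in+r)=\alpha(k^in)$ for almost all $n$. So for each fixed $i$, as $X\to\infty$,
\begin{equation}\label{corr}
\Gamma(k^iX)=\sum_{s=1}^d\pi_i(s)\cdot\frac1X\sum_{n<X}\alpha(k^in)\beta_s(n)+o(1).
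\end{equation}

Fix $\eta>0$. The vectors $\pi_i$ lie in a compact set, so there are $i\geq0$ and $a\geq1$ with $\sum_s|\pi_i(s)-\pi_{i+a}(s)|<\eta$. For the rest of the proof, let $j$ tend to infinity along a set on which $\delta_j=\|t_j\log k^a-\frac12\|$ tends to $0$. Put $X_j=\lfloor Q_j/k^{i+a}\rfloor$, and note that $P_j=o(X_j)$.

We claim that $\alpha(k^{i+a}n)=-\alpha(k^in)$ for all but $o(X_j)$ of the $n<X_j$. If $P_j\leq n<X_j$, then $k^in$ and $k^{i+a}n$ both lie in $[P_j,Q_j]$, where $\lambda=\frac12$. So the equation holds unless $t_j\log(k^in)$ is within $\delta_j$ of $0$ or $\frac12$ modulo $1$. By Lemma \ref{count}, a block $[x,2x)$ with $x\geq P_j$ contains at most $(24\delta_j+6N_j^{-1/2})x$ such $n$. The numbers $x=P_j,2P_j,4P_j,\dots$ below $X_j$ have sum at most $2X_j$, and the claim follows.

By the claim and \eqref{corr},
\[
\Gamma(k^iX_j)+\Gamma(k^{i+a}X_j)\leq\eta+o(1).
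\]
Hence $\liminf_X\Gamma(X)\leq\eta/2$, and $\eta$ was arbitrary.
\end{proof}

We can now prove Conjecture \ref{conj} in a strong form.

\begin{theorem}\label{bases}
For every subspace $V$ of $W$ there is a set $A$ with $\cB(A)=\cB_V$. Moreover, $A$ can be chosen so that the following hold.
\begin{itemize}
\item[(i)] If $k\in\cB_V$, then every member of the $k$-kernel of $A$ agrees with $A$ for almost all $n$.
\item[(ii)] If $k\geq2$ and $k\notin\cB_V$, then $\overline\rho(A\triangle C)\geq\frac12$ for every asymptotically $k$-automatic set $C$.
\item[(iii)] $A$ is not asymptotically periodic.
\end{itemize}
\end{theorem}

\begin{proof}
If $\nu(k)\notin V$ and $a\geq1$, then some linear functional $W\to\Q$ vanishes on $V$ and takes the value $\frac12$ at $\nu(k^a)=a\nu(k)$. There are only countably many pairs $(k,a)$. So we can choose linear functionals $\phi_1,\phi_2,\dots$, all vanishing on $V$, such that for each such pair we have $\phi_j(\nu(k^a))=\frac12$ for infinitely many $j$. (If $V=W$, let every $\phi_j$ be $0$.)

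Let $\delta_j=1/j$. The logarithms of the primes are linearly independent over $\Q$, so by Kronecker's theorem there are reals $t_j\geq1$ such that
\begin{equation}\label{kron}
\|t_j\log p_i-\phi_j(\nu(p_i))\|\leq\delta_j\qquad(1\leq i\leq j).
\end{equation}
Let $\eps(x)=1/(1+\log x)$. Since $\int_1^\infty\eps(y)\,dy/y=\infty$, we can successively choose $N_j$ and $M_j$ so as to obtain a window system $(N_j,M_j,t_j)$ for $(\eps,1)$. Let $A$ be the set that it defines.

Adding \eqref{kron} over the prime factors of a fixed $k$, we find that
\begin{equation}\label{phase}
\|t_j\log k-\phi_j(\nu(k))\|\leq\delta_j\log_2k
\end{equation}
for all sufficiently large $j$. If $k\in\cB_V$, then $\phi_j(\nu(k^a))=0$ for all $a$ and $j$, so Lemma \ref{errors}, applied to each $k^a$, gives (i). If $k\notin\cB_V$, then \eqref{phase} for $k^a$ and the choice of the $\phi_j$ verify the hypothesis of Lemma \ref{far}, which gives (ii). Part (iii) is Lemma \ref{nonper}. Finally, (i) shows that $\cB_V\subseteq\cB(A)$, and (ii) with $C=A$ shows that $\cB(A)\subseteq\cB_V$.
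\end{proof}

The constant in (ii) is best possible. The set $C$ of even numbers is automatic in every base, and $A\triangle C$ has density $\frac12$ because $A(n+1)=A(n)$ for almost all $n$.

\begin{corollary}
There is a set that is asymptotically automatic in bases $2$ and $3$ but not in base $5$. There is also a set that is asymptotically automatic in every base but is not asymptotically periodic.
\end{corollary}

\begin{proof}
Take $V$ to be the span of $\nu(2)$ and $\nu(3)$, and then take $V=W$.
\end{proof}

\section{Cobham's theorem modulo thin sets}

We now turn to the opposite direction and show that a slightly stronger requirement on the exceptional sets rules out all of these examples.

\begin{definition}
A set $E\subseteq\N$ is \emph{thin} if
\[
\lim_{x\to\infty}\ \sum_{n\in E,\ x\leq n<e^x}\frac1n=0.
\]
It is \emph{summable} if $\sum_{n\in E\setminus\{0\}}1/n<\infty$.
\end{definition}

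The thin sets and the summable sets form ideals, and every summable set is thin.

\begin{lemma}\label{integral}
Every thin set is null. A set $E$ is thin if and only if $\int_x^{e^x}\rho_y(E)\,dy/y\to0$, and it is summable if and only if $\int_1^\infty\rho_y(E)\,dy/y<\infty$.
\end{lemma}

\begin{proof}
If $E$ is thin then $d_x(E)\to0$, so $E$ is null by Lemma \ref{dyadic}. Either integral condition also makes $E$ null, since $\rho_x(E)\leq2\rho_y(E)$ for $y\in[x,2x]$. For null sets, both equivalences follow from the partial summation formula
\[
\sum_{n\in E,\ x\leq n<z}\frac1n=\rho_z(E)-\rho_x(E)+\int_x^z\rho_y(E)\,\frac{dy}{y}.\qedhere
\]
\end{proof}

Our first step is to remove the period supplied by Theorem \ref{shift}. For $m\geq1$, let
\[
f^{[m]}(n)=(f(mn),f(mn+1),\dots,f(mn+m-1)).
\]
The next lemma is the usual closure property of automatic sequences; for null sets see \cite[Section 2]{K2}.

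\begin{lemma}\label{block}
Let $\cI$ be the ideal of null sets, of thin sets, or of summable sets. If $f$ is $k$-automatic modulo $\cI$, then $f^{[m]}$ is $k^b$-automatic modulo $\cI$ for all $m,b\geq1$.
\end{lemma}

\begin{proof}
If $0\leq s<m$ and $E'=\{n:mn+s\in E\}$, then $\rho_y(E')\leq2m\rho_{2my}(E)$. Since $2me^x\leq e^{2mx}$, Lemma \ref{integral} shows in each case that $E\in\cI$ implies $E'\in\cI$.

Given $r<k^a$ and $s<m$, write $mr+s=k^as'+r'$ with $0\leq r'<k^a$. Then $s'<m$, and component $s$ of $f^{[m]}(k^an+r)$ is $h(mn+s')$, where $h(n)=f(k^an+r')$ belongs to the $k$-kernel of $f$. By the previous paragraph, there are only finitely many such sequences modulo $\cI$. So the $k$-kernel of $f^{[m]}$ is finite modulo $\cI$, and it contains the $k^b$-kernel.
\end{proof}

Say that $g$ is \emph{$K$-invariant} if $h\simeq g$ for every $h$ in the $K$-kernel of $g$. This property depends only on the $\simeq$-class of $g$.

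\begin{lemma}\label{reduce}
Suppose that $f$ is asymptotically automatic in independent bases $k$ and $l$. Then there are an $m\geq1$, a power $K>1$ of $k$, and a power $L>1$ of $l$ such that $f^{[m]}$ is both $K$-invariant and $L$-invariant.
\end{lemma}

\begin{proof}
Take $m$ from Theorem \ref{shift} and let $g=f^{[m]}$. Then $g(n+1)=g(n)$ for almost all $n$. Hence, for fixed $q\geq1$ and $r\geq0$, we have $g(qn+r)=g(qn)$ for almost all $n$. By Lemma \ref{block}, $g$ is asymptotically $k$-automatic, so there are $i\geq0$ and $b\geq1$ with $g(k^{i+b}n)=g(k^in)$ for almost all $n$. Let $K=k^b$. For each $s<k^i$ and almost all $n$,
\[
g(K(k^in+s))=g(k^{i+b}n)=g(k^in)=g(k^in+s).
\]
Thus $g(Kn)=g(n)$ for almost all $n$. It follows that, for fixed $a$ and $r$, we have $g(K^an+r)=g(K^an)=g(n)$ for almost all $n$. The same argument produces $L$.
\end{proof}

We compare initial segments of a sequence $g$ by rescaling them to the unit interval. With $\mu$ denoting Lebesgue measure, let
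\[
\Delta_g(x,y)=\mu\bigl(\{u\in[0,1):g(\lfloor xu\rfloor)\neq g(\lfloor yu\rfloor)\}\bigr).
\]
This is a pseudometric on $[1,\infty)$. For every set $E$ we have
\begin{equation}\label{pull}
\mu\bigl(\{u\in[0,1):\lfloor xu\rfloor\in E\}\bigr)\leq\rho_x(E).
\end{equation}

\begin{lemma}\label{transport}
Suppose that $g$ is $K$-invariant and is $K$-automatic modulo an ideal $\cI$. Then there are a null set $Z$ and a set $E\in\cI$ such that, for all $x\geq1$ and all integers $a\geq0$,
\[
\Delta_g(x,K^ax)\leq\rho_x(Z)+\frac{K}{\log K}\int_x^{K^ax}\rho_y(E)\,\frac{dy}{y}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal H$ be a finite subset of the $K$-kernel that contains $g$ and represents every class modulo $\cI$. There is a single $E\in\cI$ such that, for each $h\in\mathcal H$ and each $r<K$, some $h'\in\mathcal H$ satisfies $h(Kn+r)=h'(n)$ for all $n\notin E$. Let $Z$ be the null set of all $n$ such that $h(n)\neq g(n)$ for some $h\in\mathcal H$.

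Fix $u\in[0,1)$ and put $n_i=\lfloor K^ixu\rfloor$, so that $n_{i+1}=Kn_i+r_i$ with $0\leq r_i<K$. Suppose that none of $n_0,\dots,n_{a-1}$ is in $E$. By downward induction on $i\leq a$, for each $i$ there is an $h\in\mathcal H$ with $g(n_a)=h(n_i)$. If also $n_0\notin Z$, we obtain $g(n_a)=g(n_0)$. So by \eqref{pull},
\[
\Delta_g(x,K^ax)\leq\rho_x(Z)+\sum_{i<a}\rho_{K^ix}(E).
\]
To finish, note that $\rho_{K^ix}(E)\leq K\rho_y(E)$ for $y\in[K^ix,K^{i+1}x]$.
\end{proof}

As is usual in proofs of Cobham's theorem, we now use powers of the two bases that are close together. Going up by powers of one base and down by powers of the other, we can pass from the scale $x$ to very near any scale in $[x,2x]$. The point is that this trip stays below
\[
T(x)=\exp(\exp(\exp x)).
\]

\begin{proposition}\label{constant}
Let $K$ and $L$ be independent bases and let $g$ be a sequence. Suppose that
\begin{equation}\label{hyp}
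\lim_{x\to\infty}\ \sup\{\Delta_g(x,B^ax):a\in\N,\ B^ax\leq T(x)\}=0
\end{equation}
for $B=K$ and for $B=L$. Then $g$ is constant outside a null set.
\end{proposition}

\begin{proof}
Let $\eta(x)$ be the supremum of $\Delta_g(y,B^ay)$ over $y\geq x$, $B\in\{K,L\}$, and $a\in\N$ with $B^ay\leq T(y)$. Then $\eta(x)\to0$. We first show that
\[
\xi(x)=\sup\{\Delta_g(x,z):x\leq z\leq2x\}
\]
also tends to $0$.

Let $x$ be large and let $H=\lceil x^2\rceil$. By Dirichlet's theorem there are integers $1\leq q\leq H$ and $p\geq0$ with $|q\log K-p\log L|<(\log L)/H$. The integers $K^q$ and $L^p$ are distinct by independence. Call the larger one $R$ and the smaller one $S$, and put $U=LK^H$ and $\tau=\log(R/S)$. Then $R\leq U$ and
\[
\frac1U\leq\frac{R-S}{R}\leq\tau\leq\frac{\log L}{x^2}.
\]
Given $z\in[x,2x]$, let $i=\lfloor\tau^{-1}\log(z/x)\rfloor$ and $y=x(R/S)^i$. Then $i\leq U$ and $x\leq y\leq z$, and $z-y\leq z\tau\leq2(\log L)/x$. Since $\log\log(xU^U)=O(x^2)$, for large $x$ we have
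\[
xR^i=yS^i\leq xU^U\leq T(x)\leq T(y).
\]
Hence $\Delta_g(x,y)\leq\Delta_g(x,xR^i)+\Delta_g(y,yS^i)\leq2\eta(x)$.

If $u\in[0,1)$ and $\lfloor yu\rfloor\neq\lfloor zu\rfloor$, then $u\in[n/z,n/y)$ for some integer $n$ with $1\leq n<z$. So $\Delta_g(y,z)\leq z^2(1/y-1/z)\leq2(z-y)$. Altogether $\xi(x)\leq2\eta(x)+4(\log L)/x$, which tends to $0$.

Next we show that one letter prevails at each large scale. Consider the pairs $(u,v)\in[\frac12,1)^2$ with $g(\lfloor xu\rfloor)\neq g(\lfloor xv\rfloor)$. The substitution $v=wu$, whose Jacobian is $u\leq1$, shows that those with $u\leq v$ form a set of area at most $\int_1^2\Delta_g(x,wx)\,dw\leq\xi(x)$. By symmetry the total area is at most $2\xi(x)$. So by Fubini's theorem there is a letter $b(x)$ with
\begin{equation}\label{vote}
\mu\bigl(\{v\in[\tfrac12,1):g(\lfloor xv\rfloor)\neq b(x)\}\bigr)\leq4\xi(x).
\end{equation}
If $x$ is large and $z\in[x,2x]$, then $4\xi(x)+4\xi(z)+\Delta_g(x,z)<\frac12$. Hence some $v\in[\frac12,1)$ satisfies $b(x)=g(\lfloor xv\rfloor)=g(\lfloor zv\rfloor)=b(z)$. Thus $b(x)$ has the same value $b$ for all large $x$. By \eqref{vote}, at most $4\xi(x)x+1$ integers $n\in[x/2,x)$ then have $g(n)\neq b$. Lemma \ref{dyadic} shows that $g(n)=b$ for almost all $n$.
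\end{proof}

\begin{theorem}\label{thin}
Let $k$ and $l$ be independent bases. Suppose that $f\simeq f'$, where $f$ is $k$-automatic modulo the thin sets and $f'$ is $l$-automatic modulo the thin sets. Then $f$ is asymptotically periodic.
\end{theorem}

\begin{proof}
Thin sets are null, so $f$ is asymptotically automatic in both bases. Take $m$, $K$, and $L$ from Lemma \ref{reduce}, and let $g=f^{[m]}$ and $g'=(f')^{[m]}$. Then $g'\simeq g$, so $g'$ is also $L$-invariant. By Lemma \ref{block}, we may apply Lemma \ref{transport} with the ideal of thin sets, both to $g$ in base $K$ and to $g'$ in base $L$.

The interval $[x,T(x)]$ is a union of three intervals $[y,e^y]$ with $y\geq x$. So $\int_x^{T(x)}\rho_y(E)\,dy/y\to0$ for every thin $E$, by Lemma \ref{integral}. Therefore \eqref{hyp} holds for $g$ with $B=K$, and for $g'$ with $B=L$. If $Z$ is the null set on which $g$ and $g'$ differ, then
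\[
\Delta_g(x,y)\leq\Delta_{g'}(x,y)+\rho_x(Z)+\rho_y(Z)
\]
by \eqref{pull}, so \eqref{hyp} also holds for $g$ with $B=L$. By Proposition \ref{constant}, $f^{[m]}$ is constant outside a null set. Hence $f$ agrees for almost all $n$ with a sequence of period $m$.
\end{proof}

When the kernel relations have no exceptions at all, this is the theorem of Byszewski and Konieczny quoted in the introduction.

\section{The error threshold}

In this section we show that Theorem \ref{thin} is optimal: for every error rate to which it does not apply, all of Theorem \ref{bases} can be achieved within that rate. For this we need a polynomial bound in Kronecker's theorem. We obtain it from Baker's theorem \cite[Theorem 3.1]{B}, in the following special case. For each $j$ there is a $\kappa>0$ such that
\begin{equation}\label{baker}
|b_1\log p_1+\dots+b_j\log p_j|\geq H^{-\kappa}
\end{equation}
whenever $H\geq2$ and the $b_i$ are integers, not all zero, with $|b_i|\leq H$. The deduction uses the classical method of trigonometric polynomials, for which see \cite{GM}.

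\begin{lemma}\label{quantitative}
For each $j\geq1$ there is a $C_j>0$ with the following property. For every sufficiently small $\delta>0$ (depending only on $j$) and all reals $\theta_1,\dots,\theta_j$, there is a $t\in[1,\delta^{-C_j}]$ such that $\|t\log p_i-\theta_i\|\leq\delta$ for all $i\leq j$.
\end{lemma}

\begin{proof}
Let $H=\lceil\delta^{-3}\rceil$ and $Y=H^\kappa(2H+1)^j$, and put
\[
G(t)=\prod_{i=1}^j\cos^{2H}\bigl(\pi(t\log p_i-\theta_i)\bigr).
\]
By the binomial theorem, $G$ is a convex combination of the functions
\[
\exp\Bigl(2\pi\sqrt{-1}\,\sum_ib_i(t\log p_i-\theta_i)\Bigr)
\]
with integers $|b_i|\leq H$, and the term with all $b_i=0$ has weight at least $(2H+1)^{-j}$. By \eqref{baker}, the mean over $[1,1+Y]$ of each of the other functions has absolute value at most $H^\kappa/(\pi Y)=(2H+1)^{-j}/\pi$. So $G(t)\geq\frac12(2H+1)^{-j}$ for some $t\in[1,1+Y]$.

If this $t$ had $\|t\log p_i-\theta_i\|>\delta$ for some $i$, we would have $G(t)\leq(1-4\delta^2)^H\leq e^{-4/\delta}$, which is impossible for small $\delta$. Finally, $1+Y$ is bounded by a fixed power of $1/\delta$.
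\end{proof}

We also need windows across which the error rate does not become too small.

\begin{lemma}\label{windows}
Let $\eps$ be an error rate with $\limsup_x\int_x^{e^x}\eps(y)\,dy/y>0$. Then there is a $c>0$ such that, for arbitrarily large $N$, some $M>N$ satisfies
\[
\int_N^M\eps(y)\,\frac{dy}{y}=c\qquad\mbox{and}\qquad\eps(M)\geq c\exp\bigl(-\sqrt{\log N}\bigr).
\]
\end{lemma}

\begin{proof}
Choose $c>0$ so that the lim sup exceeds $4c$, and let $h(x)=\exp(\exp\sqrt{\log x})$. For large $x$ we have $h(x)\geq x$ and
\[
h(h(x))=\exp\bigl(\exp\bigl(\exp(\tfrac12\sqrt{\log x})\bigr)\bigr)\geq e^x.
\]
So $[x,e^x]$ is covered by the two intervals $[N,h(N)]$ with $N=x$ and $N=h(x)$. Hence there are arbitrarily large $N$ with $\int_N^{h(N)}\eps(y)\,dy/y\geq2c$. For such an $N$, define $M$ by the required equation. Then
\[
c\leq\int_M^{h(N)}\eps(y)\,\frac{dy}{y}\leq\eps(M)\log h(N)=\eps(M)\exp\sqrt{\log N}.\qedhere
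\]
\end{proof}

\begin{theorem}\label{dichotomy}
For an error rate $\eps$, the following are equivalent:
\begin{itemize}
\item[(i)] $\displaystyle\lim_{x\to\infty}\int_x^{e^x}\eps(y)\,\frac{dy}{y}=0$.
\item[(ii)] Every sequence that is automatic modulo $\cI_\eps$ in two independent bases is asymptotically periodic.
\end{itemize}
Moreover, if \textup{(i)} fails, then for every subspace $V$ the set $A$ in Theorem \ref{bases} can be chosen to be $k$-automatic modulo $\cI_\eps$ for all $k\in\cB_V$.
\end{theorem}

\begin{proof}
If (i) holds, then every set in $\cI_\eps$ is thin by Lemma \ref{integral}, and (ii) follows from Theorem \ref{thin}. It remains to prove the last assertion, since its case $V=W$ shows that (ii) fails when (i) does.

Take $c$ from Lemma \ref{windows}, and choose the functionals $\phi_j$ as in the proof of Theorem \ref{bases}. We build a window system for $(\eps,c)$ by recursion on $j$. Let $(N_j,M_j)$ be a pair given by Lemma \ref{windows}, with $N_j$ so large that the following conditions are met.
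\begin{enumerate}
\item $N_j\geq2$, and $N_j\geq M_{j-1}^2$ if $j>1$.
\item Lemma \ref{quantitative} for $j$ applies to every $\delta\leq\eps(N_j)$.
\item $\bigl(c^{-1}\exp\sqrt{\log N_j}\bigr)^{C_j}\leq\sqrt{N_j}$.
\end{enumerate}
Put $\delta_j=\eps(M_j)$. By (2), there is a $t_j\in[1,\delta_j^{-C_j}]$ satisfying \eqref{kron} with this value of $\delta_j$. By (3) and the lower bound on $\eps(M_j)$, we have $t_j\leq\sqrt{N_j}$.

Let $A$ be the set defined by this system. The verification in the proof of Theorem \ref{bases} used only that $A$ is defined by a window system satisfying \eqref{kron} with $\delta_j\to0$. So $A$ has all the properties stated there. If $k\in\cB_V$ and $a\geq0$, then \eqref{phase} now gives $\|t_j\log k^a\|=O(\eps(M_j))$. By Lemma \ref{errors}(ii), every member of the $k$-kernel of $A$ agrees with $A$ outside a set in $\cI_\eps$.
\end{proof}

The threshold can be located by an explicit function. Let $\Lambda(x)=1$ for $1\leq x\leq e$, and let $\Lambda(x)=\log x\cdot\Lambda(\log x)$ for $x>e$.

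\begin{corollary}\label{explicit}
\begin{itemize}
\item[(i)] If a sequence is automatic in two independent bases modulo the ideal of sets $E$ with $\rho_x(E)=o(1/\Lambda(x))$, then it is asymptotically periodic.
\item[(ii)] For every subspace $V$ there is a set $A$ with $\cB(A)=\cB_V$ that is not asymptotically periodic, and that is automatic in each base in $\cB_V$ modulo the ideal of sets $E$ with $\rho_x(E)=O(1/\Lambda(x))$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $F(x)=\int_1^xdy/(y\Lambda(y))$. The substitution $y=e^u$ on $[e,e^x]$ gives $F(e^x)=1+F(x)$. That is,
\[
\int_x^{e^x}\frac{dy}{y\Lambda(y)}=1\qquad(x\geq1).
\]
So the sets in (i) are thin, and Theorem \ref{thin} applies.

Part (ii) follows from Theorem \ref{dichotomy} once we check that $1/\Lambda$ is an error rate. The function $\Lambda$ is continuous, nondecreasing, and unbounded. Away from the points $e,e^e,\dots$, let $D(x)=x\Lambda'(x)/\Lambda(x)$. Then $D(x)=0$ for $x<e$, and $D(x)=(1+D(\log x))/\log x$ for $x>e$. Thus $D(x)=1/\log x\leq1$ on $(e,e^e)$, and by induction $D(x)\leq2/\log x\leq1$ beyond $e^e$. Hence $D(x)\leq\frac12$ for $x\geq e^4$, and $\sqrt x/\Lambda(x)$ is nondecreasing there.
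\end{proof}

\section{Further results}

So far we have restricted the errors in both bases. Konieczny \cite[Theorem B]{K1} proved that a sequence is asymptotically periodic if it is automatic in one base and asymptotically automatic in an independent one. We finish by determining which error rates can be allowed in the first base.

\begin{theorem}\label{onesided}
Let $k$ and $l$ be independent bases. If $f$ is $k$-automatic modulo the summable sets and is asymptotically $l$-automatic, then $f$ is asymptotically periodic.
\end{theorem}

\begin{proof}
Take $m$, $K$, and $L$ from Lemma \ref{reduce}, and let $g=f^{[m]}$. By Lemmas \ref{integral}, \ref{block}, and \ref{transport} for the summable sets,
\[
\eta(x)=\sup\{\Delta_g(y,K^ay):y\geq x,\ a\in\N\}
\]
tends to $0$. By Lemmas \ref{block} and \ref{transport} for the null sets, $\Delta_g(y,L^by)\to0$ as $y\to\infty$ for each fixed $b\in\N$. For all $x$, $a$, and $b$,
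\[
\Delta_g(x,L^bx)\leq\Delta_g(x,K^ax)+\Delta_g(K^ax,L^bK^ax)+\Delta_g(K^aL^bx,L^bx).
\]
Letting $a\to\infty$, we obtain $\Delta_g(x,L^bx)\leq2\eta(x)$ for every $b$. So \eqref{hyp} holds in both bases, and $g$ is constant outside a null set by Proposition \ref{constant}.
\end{proof}

\begin{theorem}
Let $k$ and $l$ be independent bases and let $\eps$ be an error rate. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\displaystyle\int_1^\infty\eps(y)\,\frac{dy}{y}<\infty$.
\item[(ii)] Every sequence that is $k$-automatic modulo $\cI_\eps$ and asymptotically $l$-automatic is asymptotically periodic.
\end{itemize}
\end{theorem}

\begin{proof}
If (i) holds, then every set in $\cI_\eps$ is summable by Lemma \ref{integral}, so (ii) follows from Theorem \ref{onesided}.

Suppose that (i) fails. By Dirichlet's theorem there are integers $q_j\geq1$ with $\|q_jk\log l/\log k\|\leq1/j$. Let $t_j=q_jk/\log k$. Then $t_j\geq1$, the number $t_j\log k$ is an integer, and $\|t_j\log l\|\to0$. Because the integral diverges, we can choose $N_j$ and $M_j$ so that $(N_j,M_j,t_j)$ is a window system for $(\eps,1)$. By Lemma \ref{errors}, applied to the powers of $k$ and of $l$, the set that it defines is $k$-automatic modulo $\cI_\eps$ and asymptotically $l$-automatic. By Lemma \ref{nonper} it is not asymptotically periodic, so (ii) fails.
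\end{proof}

\end{document}
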